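# Current-carrying steady states of the reduced Hartree–Fock Fermi sea with Coulomb interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field computations of electronic transport fill the scattering states of two metallic leads up to different chemical potentials, and solve the Poisson equation for the resulting charge. Existence results for such models have so far confined the self-consistent interaction to the vicinity of the junction. We treat the full Coulomb problem, at zero temperature, for a slice-like defect of arbitrary size in the three-dimensional electron gas. For every nonzero defect and every small enough bias, we construct a steady state in which both leads are screened and asymptotically neutral. The voltage drop is an unknown of the problem, and we prove that it obeys Landauer's formula. The self-consistent field is shown to change the exponent of the transmission coefficient at the band edge. Finally, the restriction on the bias cannot be removed: above a threshold, no steady state sustains a voltage drop.

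## 1. Introduction

In Landauer's picture of conduction [14], the electrons reflected by an obstacle pile up on one side of it and are missing on the other. The metal screens this imbalance, and the resulting dipole produces the voltage drop. This argument gives a conductance proportional to the ratio of transmission to reflection [6, 14]. Self-consistent scattering calculations between jellium electrodes have since become a common numerical tool (see e.g. [15]).

For independent electrons, the Landauer–Büttiker formula for the current is a theorem [1]. Self-consistent steady states were constructed by Ben Abdallah, Degond and Markowich [3] and by Baro, Kaiser, Neidhardt and Rehberg [2], with the Poisson equation posed on a bounded interval. Nier [18] treats short-range nonlinearities, for states supported away from the scattering thresholds. Cornean and Marcelli [8] prove convergence to a steady state for a weak interaction acting in a finite sample.

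In all these works the potential far in the leads is given, so that Landauer's mechanism is absent. This is a real restriction. If the voltage drop is set equal to the difference of the chemical potentials, each lead generally carries an infinite charge, as discussed by Mera, Bokes and Godby [17].

Infinite metals are delicate even at equilibrium. Frank, Lewin, Lieb and Seiringer [12] estimated the energy of local perturbations of the Fermi sea, and Levitt [16] proved that small defects are screened at positive temperature. Cancès, Cao and Stoltz [7] introduced a reduced Hartree–Fock (rHF) model for two jellium leads separated by a slice, as a first step towards a mean-field theory of transport. They proved that it has ground states, and derived the self-consistent equation for Yukawa interactions.

We construct here the current-carrying states of that model, with Coulomb interactions in the whole space. To our knowledge, this is the first existence theorem with self-consistent infinite leads, and the first derivation of Landauer's voltage drop from a nonlinear quantum model. No smallness or spectral assumption is made on the defect.

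A small bias is not a regular perturbation. It shifts the band bottoms of the two leads apart, and the states between them create in the source lead a charge with a non-oscillating inverse-square tail. Such a tail is critical for low-energy scattering. Moreover, the static response of this lead diverges at zero wavenumber for every nonzero bias.

We invert the singular part of the response exactly, by a functional calculus for the recursion operator of the Korteweg–de Vries theory [13]. The critical tail is then controlled by an identity for squared eigenfunctions, in the spirit of the trace formula of Deift and Trubowitz [10]. The obstruction at large bias comes from momentum balance, a device familiar for stationary plasma waves [4].

Section 2 describes the model and states the results. They are proved in Section 3, with four technical lemmas deferred to the appendix.

## 2. Construction of the model

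Electrons are spinless. We choose units in which the kinetic energy is $-\Delta$ and the coupling constant in the Poisson equation is $1$. The conventions of [7] reduce to these by scaling. The free gas with Fermi level $s$ has density $\rho_{\rm TF}(s)=s_+^{3/2}/(6\pi^2)$. We fix $\mu=k_F^2>0$ and set $\rho_0=\rho_{\rm TF}(\mu)$. The nuclear density is $\rho_0+\nu(z)$, where $\nu$ is real, bounded and compactly supported. The trench $\nu=-\rho_0\mathbf 1_{[-d,d]}$ is an example.

### 2.1. Functional setting

Let $X_b$ be the Banach space with norm
$$\|g\|_{X_b}=\sup_{L\ge0}\,(1+L)^b\|g\|_{L^2(|z|>L)},$$
and let $Y_b=\{g: g,g',g''\in X_b\}$. We use the same notation on half-lines. The spaces $X=X_{3/2}$ and $Y=Y_{3/2}$ describe decay like $z^{-2}$ in quadratic mean. For $x\ge1$ and $0\le\theta<b-\frac12$, we will often use
$$\int_x^\infty (y/x)^\theta|g(y)|\,dy\lesssim x^{1/2-b}\|g\|_{X_b},\qquad |g(x)|\lesssim x^{-b}\big(\|g\|_{X_b}+\|g'\|_{X_b}\big).$$

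For a bounded potential $V(z)$, the operator $-\Delta+V$ on $L^2(\mathbb R^3)$ has fibers $H+|q|^2$, $q\in\mathbb R^2$, where $H=-d^2/dz^2+V$. Let $G(z,\zeta)=\int N_z(dE)/(E-\zeta)$ be the diagonal of the Green function of $H$, so that $N_z$ is the local density of states. Integration over $q$ shows that $\mathbf 1(-\Delta+V\le\lambda)$ has density
$$\rho_\lambda[V](z)=\int F_\lambda(E)\,N_z(dE),\qquad F_\lambda(E)=\frac{(\lambda-E)_+}{4\pi}.$$

### 2.2. Current-carrying density matrices

We call $V$ *admissible* if it is real and uniformly continuous, with $V-V_L\in L^1(\mathbb R_-)$ and $V-V_R\in L^1(\mathbb R_+)$ for some constants $V_L,V_R$. Set $k_{L,R}=\sqrt{E-V_{L,R}}$, with nonnegative imaginary part. Let $f_L\sim e^{-ik_Lz}$ at $-\infty$ and $f_R\sim e^{ik_Rz}$ at $+\infty$ be the Jost solutions, and $\mathcal W$ their Wronskian. The transmission probability is $T=4k_Lk_R/|\mathcal W|^2$ for $E>\max(V_L,V_R)$, and $T=0$ otherwise.

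We recall the eigenfunction expansion for step-like potentials (see [5, 9]). The measure $N_z$ is the sum of the contributions of the bound states, which lie in $(-\infty,\min(V_L,V_R)]$, and of the states incoming from the left and from the right:
$$N_z^L(dE)=\mathbf 1_{E>V_L}\frac{k_L|f_R(z)|^2}{\pi|\mathcal W|^2}\,dE,\qquad N_z^R(dE)=\mathbf 1_{E>V_R}\frac{k_R|f_L(z)|^2}{\pi|\mathcal W|^2}\,dE. \tag{2.1}$$

Given a bias $\delta\ge0$, set $\mu_L=\mu+\delta/2$, $\mu_R=\mu-\delta/2$ and $\Phi=F_{\mu_L}-F_{\mu_R}$. Let $\Pi$ be the projector on the states incoming from the left. The Landauer–Büttiker density matrix has fibers
$$\gamma_q=\mathbf 1(H+|q|^2\le\mu_L)\,\Pi+\mathbf 1(H+|q|^2\le\mu_R)\,(1-\Pi).$$
Bound states are thus in equilibrium with the drain. This density matrix commutes with $-\Delta+V$. Its density and its current per unit area are
$$\rho^\delta[V](z)=\rho_{\mu_R}[V](z)+\int\Phi\,dN_z^L,\qquad J=\frac1{2\pi}\int\Phi\,T\,dE. \tag{2.2}$$

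### 2.3. Formulation and mathematical properties of the model

**Definition 2.1.** A *steady state* with bias $\delta$ is an admissible potential such that
$$\boxed{-V''=\rho^\delta[V]-\rho_0-\nu\quad\text{on }\mathbb R.} \tag{2.3}$$

The limits $V_L$ and $V_R$ are not prescribed. Our starting point is the unbiased state.

**Proposition 2.2 (The unbiased junction).** *For $\delta=0$ there is a unique steady state $V_0$, and $V_0\in Y$. If $\nu\ne0$, its transmission probability $T_0$ satisfies*
$$\bar R:=\frac1{k_F}\int_0^{k_F}\big(1-T_0(k^2)\big)\,dk>0.$$

**Theorem 2.3 (Existence of current-carrying states).** *Let $\nu\neq0$. There are $\delta_1,C>0$ such that, for every $0<\delta<\delta_1$, there exists a steady state $V$ with the following properties.*

1. *Screening. For all $L\ge1$,*
$$\int_L^\infty\Big(|V-V_R|^2+|V'|^2+|\rho^\delta[V]-\rho_0|^2\Big)\le CL^{-3},$$
*and likewise in the left lead.*

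2. *Landauer's formulas. As $\delta\to0$, $V\to V_0$ uniformly, and*
$$J=\frac{\delta}{8\pi^2}\int_0^\mu T_0(E)\,dE+o(\delta),\qquad V_L-V_R=\bar R\,\delta+o(\delta).$$

3. *Anomalous threshold law. There is $\vartheta=\vartheta(\delta)\in(0,\frac12)$ such that*
$$T(V_L+E)=E^{1/2-\vartheta+o(1)}\quad\text{as }E\downarrow0.$$

By (2), the conductance $J/(V_L-V_R)$ tends to $(8\pi^2\bar R)^{-1}\int_0^\mu T_0$. This is the formula predicted in [6, 14]. The exponent in (3) would be $1/2$ for a step with rapidly decaying tails, and in particular for any model in which the leads are flat.

**Theorem 2.4 (Breakdown at large bias).** *Every steady state with $\delta>0$ satisfies $V_L\ge V_R$, with equality only if $T\equiv1$ on $(V_L,\mu_L)$. If $\|\nu\|_{L^1}+\|\nu\|_{L^\infty}\le B$ and there is a steady state with $V_L>V_R$, then*
$$\delta\le C(\rho_0,B)\,\|\nu\|_{L^1}^{1/4}.$$

**Remark 2.5.** The range of biases at which a junction has a voltage drop is therefore bounded, and it shrinks with the defect. We do not prove that the steady state of Theorem 2.3 is unique or dynamically stable. Nor do we exclude perfectly transparent states at large bias. For $\nu=0$, a suitable constant potential is such a state.

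## 3. Proof of the results

### 3.1. Preliminary estimates

The four lemmas of this section are proved in the appendix.

Let $A=\|V\|_\infty+1$ and $\lambda>0$, and let $\Gamma$ be the broken line through $-A$, $-A+i$, $\lambda+i$, $\lambda$. Then
$$\rho_\lambda[V](z)=\frac1{4\pi^2}\operatorname{Im}\int_\Gamma(\lambda-\zeta)\,G(z,\zeta)\,d\zeta, \tag{3.1}$$
and the integrand is bounded. If potentials converge locally uniformly and stay bounded, their Green functions converge. The measures $N_z$ then converge vaguely, and the densities $\rho_\lambda[V]$ converge locally uniformly, jointly with $\lambda$.

**Lemma 3.1.** *For $\lambda\in[\mu/2,2\mu]$ there are even functions $\chi_\lambda=O(\langle z\rangle^{-2})$, continuous in $\lambda$ with values in $L^1$, with the following properties.*

1. *Let $V$ be bounded and continuous, with $V\to0$ at $+\infty$, and set $V^*(x)=\sup_{y\ge x/2}|V(y)|$. For $x\ge1$,*
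$$\Big|\rho_\lambda[V](x)-\rho_{\rm TF}(\lambda)+\int_{x/2}^\infty\chi_\lambda(x-y)V(y)\,dy\Big|\le C\big(x^{-2}+V^*(x)^{3/2}\big), \tag{3.2}$$
*where $C$ depends only on $\mu$ and on a bound for $\|V\|_\infty$.*

2. *If moreover $V\in Y$ on $(1,\infty)$, then on $(2,\infty)$*
$$S:=V''+\rho_\lambda[V]-\rho_{\rm TF}(\lambda)+\rho_{\rm TF}'(\lambda)V=Q', \tag{3.3}$$
*where $\|Q\|_X+\|S\|_X$ is bounded in terms of $\mu$, $\|V\|_\infty$ and $\|V\|_{Y}$.*

3. *The inverse of $D=-d^2/dz^2+\chi_\mu*$ is the convolution with a function which is $O(\langle z\rangle^{-2})$. For $1\le b\le3/2$, $D:Y_b\to X_b$ is an isomorphism.*

**Lemma 3.2.** *Let $\|\nu\|_{L^1}+\|\nu\|_{L^\infty}\le B$. Let $V\in W^{2,\infty}$ have limits in $[-\delta/2,\delta/2]$ at $\pm\infty$, and be admissible if $\delta>0$. If $|V''+\rho^\delta[V]-\rho_0-\nu|\le\rho_0/4$, then*
$$\|V\|_\infty+\|V'\|_\infty^2\le C(\rho_0,B)(1+\delta).$$

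We next consider a single lead. Let $\omega>0$ be small and $x_0=\omega^{-2}$. Let $W$ be a real potential on $[x_0,\infty)$ such that
$$\|W\|_Y\le M,\qquad W=P'+u,\qquad \|P\|_X\le M_1,\qquad\|u\|_X\le\omega. \tag{H}$$
This allows large Friedel oscillations, but only a small non-oscillating inverse-square tail.

We fix a sufficiently small absolute constant $\alpha\in(0,10^{-3})$. For $k\ne0$ in a bounded subset of $\{\operatorname{Im}k\ge0\}$, let $f_E\sim e^{ikx}$ be the Jost solution at energy $E=k^2$.

**Lemma 3.3.** *If $\omega$ is small enough, depending on $M$ and $M_1$, then $f_E(x)=e^{ikx+\ell(x,k)}$ for $x\ge x_0$, where*
$$|\ell(x,k)|\le\alpha\Big(1+\log_+\frac1{|k|x}\Big), \tag{3.4}$$
$$|\ell(x,k)-\ell(x,k')|\le\alpha\Big(\frac{|k-k'|}{|k|}\Big)^{1/3}\quad\text{if }|k|\le|k'|\le4|k|. \tag{3.5}$$
*The function $f_E'(x_0)/f_E(x_0)$ is bounded and $\frac12$-Hölder in $k$, uniformly in $W$. For any bounded extension of $W$ to $\mathbb R$, any $x\ge x_0$ and bounded $\kappa>0$,*
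$$N_x([-\kappa^2,\kappa^2])\le C_x\,\kappa^{1-2\alpha}. \tag{3.6}$$

Products of two solutions at energy $E$ span the kernel of
$$\mathcal L_E=-\partial^3+4(W-E)\partial+2W'.$$
Let $s(x,\cdot)$ be the solution with $s(x,x)=0$ and $\partial_ys(x,x)=1$. For $E>0$ and $g\in L^1$, set
$$R_Eg(x)=-2\int_x^\infty\partial_y\big[s(x,y)^2\big]\,g(y)\,dy.$$
Differentiation shows that $\mathcal L_ER_Eg=4g'$. Moreover, $R_Eg$ is the only solution of this equation that tends to zero at infinity, because nonzero elements of $\ker\mathcal L_E$ are asymptotic to nonzero trigonometric polynomials. Thus $R_E$ is a resolvent of the recursion operator $(4\partial)^{-1}\mathcal L_0$. This characterization gives
$$R_EW=2(1-|f_E|^2),\qquad R_Ef_{E'}^2=\frac{f_{E'}^2}{E'-E}\quad(E'<0). \tag{3.7}$$

For a real function $\tau$ supported in $[0,2\mu]$, we write
$$C_\tau(\zeta)=\int\frac{\tau(E)\,dE}{E-\zeta},\qquad \mathbf C_\tau=-\int\tau(E)R_E\,dE.$$

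**Lemma 3.4.** *Under the assumptions of Lemma 3.3, the following holds for $g,Q,Q'\in X$, with constants independent of $\omega$.*

1. *For $0<E\le2\mu$, we have $|R_Eg(x)|\lesssim E^{-1/2}\int_x^\infty(y/x)^{2\alpha}|g|$ and $|R_EQ'(x)|\lesssim\|Q\|_X/x$. Moreover, $R_EQ'(x)$ has a limit as $E\downarrow0$.*

2. *We have*
$$\|\mathbf C_\tau g\|_X\lesssim\Big(\sup|C_\tau|+\int\frac{|\tau|}{E}\Big)\|g\|_X,\qquad \|\mathbf C_\tau Q'\|_X\lesssim\Big(\sup|\zeta|^{1/2}|C_\tau(\zeta)|+\int\frac{|\tau|}{\sqrt E}\Big)\|Q\|_X.$$

3. *Suppose that $\tau_j=O(E^{-\alpha})$ and $C_{\tau_j}=O(|\zeta|^{-\alpha})$ for $j=1,2$. If $(1+C_{\tau_1})(1+C_{\tau_2})=1$, then $(1+\mathbf C_{\tau_1})(1+\mathbf C_{\tau_2})=1$ on $X_{5/4}$.*

### 3.2. Proof of Proposition 2.2

Set $\mathcal N(w)=\rho_\mu[w]-\rho_0+\chi_\mu*w$ and
$$\mathcal E(w)=-w''-\rho_\mu[w]+\rho_0=Dw-\mathcal N(w).$$

**Existence.** By [7, Theorems 2.6 and 2.7], the rHF functional with Yukawa parameter $m>0$ has a minimizer, whose potential $V_m\in H^1(\mathbb R)$ solves $\mathcal E(V_m)+m^2V_m=-\nu$. The relative kinetic energy is nonnegative. Comparing the minimizer with its multiples by $t\in[0,1]$ therefore gives $\int V_m(\rho_\mu[V_m]-\rho_0)\le0$. Hence
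$$2m\|V_m\|_\infty^2\le\|V_m'\|_2^2+m^2\|V_m\|_2^2\le\|\nu\|_1\|V_m\|_\infty .$$
In particular $m^2\|V_m\|_\infty\to0$. By Lemma 3.2, $V_m$ is bounded in $W^{1,\infty}$, and then $V_m'$ is bounded in $L^2$.

A subsequence converges to a bounded solution $V_0$ of $\mathcal E(V_0)=-\nu$ with $V_0'\in L^2$. Any limit of translates of $V_0$ to infinity is a constant $c$ with $\rho_{\rm TF}(\mu-c)=\rho_0$. Thus $V_0\to0$ at infinity.

**Decay.** Let $p_j=\min(\langle z\rangle^{3/2},j)$ and $A_j=\sup p_j|V_0|$. By (3.2),
$$p_j|\mathcal N(V_0)|\le C+\epsilon(z)A_j,$$
where $\epsilon(z)\to0$ at infinity, uniformly in $j$. Convolution with $\langle z\rangle^{-2}$ is bounded for the norm $\sup p_j|\cdot|$, uniformly in $j$. Since $\mathcal N(V_0)$ is bounded, the equation $V_0=D^{-1}(\mathcal N(V_0)-\nu)$ gives $A_j\le C+A_j/2$. Hence $V_0=O(|z|^{-3/2})$. Then $\mathcal N(V_0)=O(z^{-2})$, and $V_0\in Y$.

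**Uniqueness and local inversion.** For Dirichlet operators $H_1,H_2$ on a bounded interval, expansion in the two eigenbases gives
$$\operatorname{Tr}\,(H_1-H_2)\big(F_\mu(H_1)-F_\mu(H_2)\big)\le0.$$
Let the interval grow and use (3.1). This yields $\int(w_1-w_2)(\rho_\mu[w_1]-\rho_\mu[w_2])\le0$ for $w_1,w_2\in L^1\cap L^\infty$. Hence $\mathcal E$ is injective on $L^1\cap W^{2,\infty}$ and on $Y_b$, $b\ge1$. A steady state with $\delta=0$ has $V_L=V_R=0$, because its density must tend to $\rho_0$. This proves uniqueness.

From now on, $b=7/5$. By (3.2), $|\mathcal N(w)|\le C\langle z\rangle^{-2}$ on bounded sets of $Y_b$. So $\mathcal N:Y_b\to X_b$ is continuous and compact. Schauder's invariance of domain theorem states that an injective compact perturbation of the identity in a Banach space is an open map [11]. Applying it to $D^{-1}\mathcal E$, we obtain:
$$\mathcal E^{-1}\text{ is defined and continuous from an }X_b\text{-neighborhood of }-\nu\text{ to }Y_b. \tag{3.8}$$

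**A nonzero defect reflects.** Suppose that $T_0\equiv1$ on $(0,\mu)$. We show that $V_0$ decays exponentially.

By (3.3), $\rho'_{\rm TF}(\mu)V_0=Q'$ far in each lead, so (H) holds there with $u=0$. By Lemma 3.3, zero is not an eigenvalue, and eigenfunctions have no zeros in $\{|z|\ge x_0\}$. By Sturm's theorem there are finitely many of them.

Consider the right lead, with $W=V_0$. By (2.1), $F_\mu N_x$ has density $n(E)|f_E(x)|^2$ on $(0,\mu)$, where $n=F_\mu/(2\pi\sqrt E)$. Set
$$U(x,\zeta)=8\zeta+4W(x)-\int\frac{F_\mu(E)N_x(dE)}{E-\zeta},\qquad U_\infty(\zeta)=8\zeta-C_n(\zeta).$$
The Poisson equation gives
$$\mathcal L_\zeta U=24WW'-4(W''+\rho_\mu[V_0])'=4(3W^2)'.$$
For $0<E<\mu$, the function $U(x,E+i0)-U_\infty(E+i0)|f_E(x)|^2$ solves the same equation. It tends to zero as $x\to\infty$, by (3.4), (3.5) and dominated convergence. It therefore equals the real function $3R_E(W^2)$.

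The function $U_\infty$ has a nonzero imaginary part on both sides of $(0,\mu)$. It is positive on $[\mu,\infty)$, and $|U_\infty|\simeq|\zeta|^{-1/2}$ near $0$. It thus has finitely many zeros. The quotient $U/U_\infty$ is $O(|\zeta|^{-\alpha})$ at $0$, and equals $1+W/(2\zeta)+O(\zeta^{-2})$ at infinity. Let $\mathcal C\subset\mathbb C\setminus[0,\infty)$ be a contour around these zeros and the eigenvalues. Cauchy's theorem gives
$$\frac{W(x)}2=\frac1{2\pi i}\oint_{\mathcal C}\frac{U}{U_\infty}\,d\zeta-\frac3\pi\int_0^\mu R_E(W^2)(x)\,\operatorname{Im}\frac1{U_\infty(E+i0)}\,dE. \tag{3.9}$$

On $\mathcal C$, we may replace $U/U_\infty$ by $v=U/U_\infty+2i\sqrt\zeta\,G$. The error is $O(e^{-cx})$, since the residues of $G$ are squared eigenfunctions. The function $v$ tends to zero at infinity and solves $\mathcal L_\zeta v=4(3W^2/U_\infty)'$.

To solve this equation, expand $s^2$ in the formula for $R_\zeta$ in products of a decaying and a growing solution. Then replace $\int_x^\infty$ by $-\int_{x_0}^x$ in the term that grows with $y$. This gives $v$ up to a multiple of $f_\zeta^2$. With Lemma 3.4(1), (3.9) now yields
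$$|W(x)|\lesssim e^{-cx}+\int_{x_0}^\infty e^{-c(x-y)_+}\,y^{2\alpha}W(y)^2\,dy .$$
Multiply by $\min(e^{cx},j)$ and use $y^{2\alpha}W\in L^1$ to absorb the contribution of large $y$. Letting $j\to\infty$ gives $W=O(e^{-cx})$. The left lead is treated in the same way.

The reflection coefficient of $V_0$ is consequently real-analytic for $k>0$, so it vanishes identically. A reflectionless potential with this decay is a finite multi-soliton, and in particular is real-analytic [10]. Solutions with bounded energy then extend holomorphically near each real point, uniformly in the energy, so $\rho_\mu[V_0]$ is real-analytic too. By (2.3), the compactly supported function $\nu$ is real-analytic. Hence $\nu=0$. ∎

### 3.3. Proof of Theorem 2.3

#### 3.3.1. Trial potentials

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and write
$$V=w+(1-\theta)V_L+\theta V_R.$$
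In either lead we use the variable $x=|z|\ge x_0$ and set $W(x)=w(z)$. Let $\mathcal K$ be the set of triples $(w,V_L,V_R)$ such that
$$\|w-V_0\|_{Y_b}\le\varepsilon,\qquad\|w\|_Y\le M,\qquad \text{(H) holds in both leads},\qquad V_L,\,-V_R\in[\bar R\delta/4,\delta].$$
This set is convex, and compact for uniform convergence. On $\mathcal K$, the drop $\Delta:=V_L-V_R$ is comparable to $\delta$.

The parameters are chosen in the following order.

- We take $\varepsilon\le1$ so small that the mean reflection $\bar R(w)$ of the potential $w$ is at least $3\bar R/4$. This is possible because Jost solutions depend continuously on $w\in L^1$.
- The constants $M$ and $M_1$ are fixed in Section 3.3.3, independently of $\omega$. They are large enough that $w=V_0$ is allowed.
- We take $\omega$ so small that Lemmas 3.3 and 3.4 apply and $\operatorname{supp}\nu\subset(-x_0,x_0)$. We also require that the functions $S$ of (3.3) satisfy
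$$|R_ES(x_0)|\le C(M,M_1)\,\omega^2\le\rho_{\rm TF}'(\mu)/4. \tag{3.10}$$
- Finally $\delta$ is small. All estimates and all terms $o(1)$ below are uniform on $\mathcal K$.

#### 3.3.2. Estimates on the nonequilibrium densities

Unless otherwise stated, energies are now measured from $V_L$, and $f_E(x)$ is the Jost solution of the left lead. The function $\Phi$ is Lipschitz, is at most $\delta/4\pi$, and equals $\delta/4\pi$ for $E\le\mu/2$.

The electrons missing from the left lead are described by the measure $h_x=\Phi\,(N_{-x}-N^L_{-x})$. All the states contributing to it are multiples of $f_E$. Hence
$$\rho^\delta[V](-x)=\rho_{\mu_L}[V](-x)-h_x(\mathbb R),\qquad h_x(dE)=\Big|\frac{f_E(x)}{f_E(x_0)}\Big|^2h_{x_0}(dE). \tag{3.11}$$

**Scattering data.** Let $-\Delta/2\le E\le2\mu$. Set $m=f_E'(x_0)/f_E(x_0)$, $\psi=f_R/f_R(x_0)$, $m_R=\psi'(x_0)$ and $\mathfrak w=\psi'(-x_0)+m\psi(-x_0)$. By (2.1), the density $\beta$ of $h_{x_0}$ and the transmission are
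$$\beta=\frac{\Phi\operatorname{Im}m_R}{\pi|\mathfrak w|^2},\qquad T=\frac{4\operatorname{Im}m\,\operatorname{Im}m_R}{|\mathfrak w|^2}.$$
By Lemma 3.3, the functions $m$, $m_R$, $\psi(-x_0)$ and $\mathfrak w$ are bounded and $\frac14$-Hölder in $E$, uniformly in $\delta$. Conservation of the current gives $\operatorname{Im}(\mathfrak w\,\overline{\psi(-x_0)})\ge\operatorname{Im}m_R$. By (3.4),
$$|\mathfrak w|\gtrsim\operatorname{Im}m_R=k_R|f_R(x_0)|^{-2}\gtrsim\delta^{1/2+\alpha}.$$
It follows that
$$\beta\lesssim\delta^{1/2-\alpha},\qquad \beta,\ \log(\beta/\Phi)\text{ and }T\text{ are }\tfrac14\text{-Hölder with constant }\delta^{-2}. \tag{3.12}$$
For lower energies, (3.6) and a dyadic decomposition give
$$\int_{E<-\Delta/2}|E|^{-1-\alpha}\,h_{x_0}(dE)\lesssim\delta^{1/2-2\alpha}. \tag{3.13}$$

We estimate principal values by using the Hölder bound within distance $\delta^{12}$ of the singularity, and the pointwise bound elsewhere. This costs a factor $|\log\delta|$. In particular,
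$$\operatorname{p.v.}\!\int\frac{h_{x_0}(dE')}{E'-E}=o(1)\qquad\text{uniformly for }0<E\le\delta^9. \tag{3.14}$$

**The right lead.** In this paragraph, energies are measured from $V_R$. The function $n_R=\Phi T/(4\pi k_R)$ is supported in $\{E\ge\Delta\}$ and is $O(\delta^{1/2})$. By (3.12),
$$\sup|C_{n_R}|+\int \frac{n_R}{E}\lesssim\delta^{1/2}|\log\delta|.$$
Using (2.2), (3.7) and Lemma 3.4(2), we obtain
$$\rho^\delta[V]=\rho_{\mu_R}[V]+\int n_R+\tfrac12\mathbf C_{n_R}W,\qquad\|\mathbf C_{n_R}W\|_X=o(1). \tag{3.15}$$

**The left lead.** For $E>0$, set $n=\Phi T/(4\pi\sqrt E)=\beta/|f_E(x_0)|^2$. By (3.7) and (3.11),
$$\rho^\delta[V]=\rho_{\mu_L}[V]-\int n-\tfrac12\mathbf C_nW-h_x(\mathbb R_-). \tag{3.16}$$
The last two terms need not belong to $X$, and cannot be treated as perturbations.

By (3.4) and (3.12), $n\lesssim\delta^{1/2-\alpha}E^{-\alpha}$. Use (3.5) and split the principal value at distance $\delta^{12}E$. This gives
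$$|C_n(\zeta)|\le\delta^{1/3}|\zeta|^{-\alpha}, \tag{3.17}$$
first on the real axis, and then everywhere by Poisson's formula.

For $0<E\le\delta^9$ and $0<t\le10$, (3.5) and (3.12) give, with an absolute constant $C$,
$$\big|\log\big(n(tE)/n(E)\big)\big|\le C\alpha\big(|t-1|^{1/4}+|\log t|\big).$$
Hence $\operatorname{p.v.}\int_0^{10E}n(E')\,dE'/(E'-E)=n(E)(\log9+O(\alpha))$. Since $\alpha$ is small,
$$\operatorname{Re}C_n(E+i0)\simeq n(E)+\int_{10E}^\infty\frac{n(E')}{E'}\,dE'\simeq C_n(-E),\qquad0<E\le\delta^9. \tag{3.18}$$
By (3.17) and (3.18), $\operatorname{Re}C_n\ge-\delta^{1/4}$ on the real axis, and thus everywhere.

Set $a=\rho_{\rm TF}'(\mu_L-V_L)$ and
$$\Theta=\frac{2a}{2a+C_n},\qquad\tau(E)=\frac{2a\,n(E)}{|2a+C_n(E+i0)|^2}.$$
Then $|\Theta|\le2$. The function $1-\Theta$ belongs to the Hardy space $H^2$ and has imaginary part $\pi\tau$ on the axis, so $1-\Theta=C_\tau$. Moreover, $\tau\lesssim n$ and $|C_\tau|\lesssim|C_n|$.

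Let $S=Q'$ be the function (3.3) for the left lead, with potential $V-V_L$ and $\lambda=\mu_L-V_L$. Lemma 3.4(2) gives
$$\|\mathbf C_\tau S\|_X\lesssim\delta^{1/3}. \tag{3.19}$$

**A cut-off for the evanescent states.** For $E<0$, define
$$\varphi(E)=\min\Big(1,\frac{\delta^{-1/4}f_E(x_0)^2}{\Theta(E)}\Big),\qquad\tilde h(x)=\int_{E<0}\varphi(E)\,h_x(dE).$$
On the negative spectrum, $0<\Theta\le1$ and $f_E(x_0)^2\gtrsim|E|^\alpha$. So $\varphi=1$ there, except possibly on $(-\delta^9,0)$.

By (3.4) and (3.11)–(3.13), $\tilde h\lesssim x^{-2+2\alpha}$, so that $\tilde h\in X_{5/4}$. The same estimates and (3.7) give
$$0\le(1-\mathbf C_\tau)\tilde h=\int_{E<0}\varphi\,\Theta\,dh_x\lesssim\delta^{1/4-\alpha}\int_{-\Delta/2}^0f_E(x)^2dE+\frac{\delta^{1/2-2\alpha}}{x^2}\lesssim\frac{\delta^{1/5}}{x^2}.$$
Together with (3.19), this shows that
$$\eta:=\mathbf C_\tau S+(1-\mathbf C_\tau)\tilde h\qquad\text{satisfies}\qquad\|\eta\|_X=o(1). \tag{3.20}$$

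#### 3.3.3. Construction of a fixed point

Write $A_0=\rho_\mu[w]-\rho_0$ and $A_{L,R}=\rho_{\mu_{L,R}}[V]-\rho_{\rm TF}(\mu_{L,R}-V_{L,R})$. Define
$$\sigma=\begin{cases}A_L-A_0-\eta,&z<-x_0,\\ \rho^\delta[V]-\rho_\mu[w]+(V-w)'',&|z|\le x_0,\\ A_R-A_0+\frac12\mathbf C_{n_R}W,&z>x_0.\end{cases}$$
We map $(w,V_L,V_R)$ to the triple $(\tilde w,\tilde V_L,\tilde V_R)$ given by
$$\mathcal E(\tilde w)=\sigma-\nu,\qquad\rho_{\rm TF}(\mu_L-\tilde V_L)-\int n=\rho_0=\rho_{\rm TF}(\mu_R-\tilde V_R)+\int n_R. \tag{3.21}$$

**The map preserves $\mathcal K$.** By (3.2), (3.15) and (3.20), $\sigma$ is the sum of a term which is $o(1)$ in $X$ and a term bounded by $C_0\langle z\rangle^{-2}$. The constant $C_0$ depends only on the bound for $\|w\|_{Y_b}$, and not on $M$, $M_1$ or $\omega$. By the continuity of (3.1), $\sigma\to0$ in $L^2_{\rm loc}$ as $\delta\to0$. Hence $\|\sigma\|_{X_b}=o(1)$. By (3.8), $\tilde w$ is well defined and
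$$\|\tilde w-V_0\|_{Y_b}=o(1). \tag{3.22}$$
The equation $D\tilde w=\mathcal N(\tilde w)+\sigma-\nu$ then bounds $\|\tilde w\|_Y$ by a constant independent of $M$, $M_1$ and $\omega$. We take this constant as $M$.

In each lead, (3.3) gives $\rho_{\rm TF}'(\mu)\tilde w=\tilde Q'+\sigma$. It also shows that $A_{L,R}-A_0$ is the derivative of a function in $X$, up to a term $O(\delta)W$. All these primitives are bounded in $X$ in terms of $M$ alone. The remaining terms are $o(1)$ in $X$. So (H) holds for $\tilde w$, with a suitable $M_1=M_1(M)$.

Finally, by dominated convergence, $\int n$ and $\int n_R$ both equal $\frac\delta2\rho_{\rm TF}'(\mu)(1-\bar R(w))+o(\delta)$. Therefore
$$\tilde V_L=\tfrac12\bar R(w)\delta+o(\delta),\qquad\tilde V_R=-\tfrac12\bar R(w)\delta+o(\delta), \tag{3.23}$$
and the new triple belongs to $\mathcal K$.

**The map is continuous.** Fix $\delta$ and consider a convergent sequence in $\mathcal K$. The functions $w$ converge in $L^1$, so the Jost solutions converge away from the thresholds. The uniform Hölder bounds imply that $n$, $n_R$, $\tau$, $\Theta$ and $\varphi$ converge locally uniformly away from $E=0$.

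The functions $S$ are bounded in $X$ and converge weakly. The measures $h_x$ converge vaguely on $(-\infty,0)$, and have uniformly small mass near $0$ by (3.6). By Lemma 3.4(1) and dominated convergence, $\sigma$ converges pointwise and boundedly. Since $\mathcal K$ is compact and $\mathcal E$ is injective, $\tilde w$ converges to the image of the limit. The same holds for $\tilde V_L$ and $\tilde V_R$.

Schauder's fixed point theorem now provides a fixed point in $\mathcal K$.

#### 3.3.4. Removal of the cut-off

By (3.15) and (3.21), the fixed point solves (2.3) for $z\ge-x_0$. In the left lead it solves $-W''=A_L-\eta$, that is, $S=aW+\eta$. By (3.20), this reads
$$aW=(1-\mathbf C_\tau)(S-\tilde h).$$
Apply $1+\mathbf C_n/(2a)$ and use Lemma 3.4(3). We obtain
$$aW+\tfrac12\mathbf C_nW+\tilde h=S. \tag{3.24}$$
In view of (3.16) and (3.21), this is (2.3) provided that $\varphi\equiv1$. We now deduce the latter property from (3.24).

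For $0<E\le\delta^9$, consider
$$Z(x)=2a\big(1-|f_E(x)|^2\big)+\int_0^\infty n(E')\frac{|f_{E'}(x)|^2-|f_E(x)|^2}{E'-E}\,dE'+\int_{E'<0}\frac{\varphi(E')\,h_x(dE')}{E'-E}.$$
Since $\mathcal L_E|f_{E'}|^2=4(E'-E)(|f_{E'}|^2)'$, equation (3.24) gives $\mathcal L_EZ=4S'$. By (3.4), (3.5) and dominated convergence, $Z\to0$ at infinity. Hence $Z=R_ES$. Evaluating at $x_0$, with $\varphi=1$ for $E'>0$, we find
$$|f_E(x_0)|^2\big(2a+\operatorname{Re}C_n(E+i0)\big)=2a+\operatorname{p.v.}\!\int\frac{\varphi(E')\,h_{x_0}(dE')}{E'-E}-R_ES(x_0). \tag{3.25}$$

The cut-off acts only where $E'-E<0$, so it can only increase the right-hand side. By (3.10) and (3.14), this side is at least $a$. By (3.5), $|f_E(x_0)|\simeq f_{-E}(x_0)$. With (3.18), we conclude that
$$\Theta(-E)\lesssim f_{-E}(x_0)^2,$$
with a constant independent of $\delta$. Thus $\varphi\equiv1$ for small $\delta$, and $V$ is a steady state.

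#### 3.3.5. Properties of the steady state

Assertion (1) follows from $\|w\|_Y\le M$ and (2.3). Assertion (2) follows from (3.22), (3.23) and dominated convergence in (2.2).

To prove (3), fix $\delta$. By (3.12) and Lemma 3.4(1), the right-hand side of (3.25) has a positive limit as $E\downarrow0$. Moreover,
$$|f_E(x_0)|^2\operatorname{Im}C_n(E+i0)=\pi\beta(E)\to\pi\beta(0)>0.$$
Therefore $\xi(E)=\pi^{-1}\arg(2a+C_n(E+i0))$ tends to some $\vartheta\in(0,\frac12)$. The exponential representation of Herglotz functions gives
$$\log\Big(1+\frac{C_n(-E)}{2a}\Big)=\int_0^{2\mu}\frac{\xi(E')\,dE'}{E'+E}=(\vartheta+o(1))\log\frac1E.$$
By (3.18) and (3.25), $n(E)=\beta(E)/|f_E(x_0)|^2$ is comparable to $2a+C_n(-E)$. So $n(E)=E^{-\vartheta+o(1)}$. Since $T=4\pi\sqrt E\,n/\Phi$, this proves (3). ∎

### 3.4. Proof of Theorem 2.4

**Neutrality.** We return to the original origin of energies. Let $\rho=\rho^\delta[V]$, $j=\Phi T/4\pi$ and $r=\Phi(1-T)/4\pi$. The occupied density of states $O_z=F_{\mu_R}N_z+\Phi N^L_z$ converges weakly, as $z\to-\infty$ and $z\to+\infty$ respectively, to
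$$\mathbf 1_{E>V_L}\Big(\frac{F_{\mu_L}}{2\pi}-j\Big)\frac{dE}{k_L}\qquad\text{and}\qquad\mathbf 1_{E>V_R}\Big(\frac{F_{\mu_R}}{2\pi}+j\Big)\frac{dE}{k_R}. \tag{3.26}$$
Away from the thresholds this follows from (2.1). No mass concentrates at the thresholds, since $N_z$ tends vaguely to the free density of states.

As $V$ is bounded, (2.3) forces both measures in (3.26) to have mass $\rho_0$. In terms of the convex nonincreasing function $\bar\rho(v)=\frac12[\rho_{\rm TF}(\mu_L-v)+\rho_{\rm TF}(\mu_R-v)]$, this reads
$$\bar\rho(V_L)+\int_{V_L}^\infty\frac r{k_L}\,dE=\rho_0=\bar\rho(V_R)-\int_{V_R}^\infty\frac r{k_R}\,dE. \tag{3.27}$$
Thus $\Delta=V_L-V_R\ge0$, and $\Delta=0$ forces $r=0$ above $V_L$. This is the first assertion.

We also have $\rho_{\rm TF}(\mu_R-V_R)\le\rho_0\le\rho_{\rm TF}(\mu_L-V_L)\le2\rho_0$. Hence $V_L,V_R\in[-\delta/2,\delta/2]$ and $\mu_L-V_L\le2\mu$.

**Momentum balance.** Let $p(z)$ be the sum of $|\psi'|^2+(E-V)|\psi|^2$ over the occupied states. Then
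$$p=\tfrac12\rho''+2\int(E-V)\,dO_z,\qquad p'=-V'\rho.$$
By (2.3), $(p+\rho_0V-\frac12V'^2)'=-\nu V'$. So $p$ and $\rho''$ have limits at $\pm\infty$, and those of $\rho''$ must vanish. The limits $p_L,p_R$ of $p$ are the integrals of $2k_L^2$ and $2k_R^2$ against the measures (3.26). With Lemma 3.2, we get
$$\mathcal F:=p_L-p_R+\rho_0\Delta=\int\nu V'\lesssim\|\nu\|_1(1+\delta)^{1/2}. \tag{3.28}$$
Assume now that $\Delta>0$. We bound $\mathcal F$ from below.

**The case $V_L\le\mu_R$.** Here $\delta\le2\mu$, and $r=\delta/(16\pi^2)$ on $(V_R,V_L)$. From (3.26),
$$\mathcal F=\int_{V_R}^{V_L}(\rho_0-\bar\rho)\,dv+2\int_{V_L}^\infty rk_L\,dE+2\int_{V_R}^\infty rk_R\,dE.$$
By convexity and (3.27), the first term is at least $-\frac\Delta2\int_{V_R}^\infty r/k_R$. Therefore
$$\mathcal F\ge\int_{V_R}^{V_L}r\Big(2k_R-\frac\Delta{2k_R}\Big)dE=\frac{\delta\Delta^{3/2}}{48\pi^2}.$$
By (3.27) again, $\Delta\gtrsim\bar\rho(V_R)-\bar\rho(V_L)\ge\delta\Delta^{1/2}/(8\pi^2)$. Hence $\mathcal F\gtrsim\delta^4$, and (3.28) gives the claim.

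**The case $V_L>\mu_R$.** Set $\rho_R=\rho_{\rm TF}(\mu_R-V_R)\le\rho_{\rm TF}(\Delta)$. Since $j\le F_{\mu_L}/4\pi$, (3.26) gives
$$\int\frac j{k_L}\le\rho_0,\qquad\int\frac j{k_R}=\rho_0-\rho_R,\qquad p_L\ge2\int jk_L,\qquad p_R\le\tfrac25\Delta\rho_R+2\int jk_R.$$
As $2(k_R-k_L)\le\frac\Delta2(k_L^{-1}+k_R^{-1})$, we obtain $\mathcal F\ge\Delta\rho_R/10$.

On the support of $j$ we have $k_L/k_R\le(1+\Delta/2\mu)^{-1/2}$, so $\rho_R\gtrsim\min(1,\Delta)$. Comparison with $\rho_R\lesssim\Delta^{3/2}$ shows that $\Delta\gtrsim1$ and $\rho_R\gtrsim1$. In particular $V_R<\mu_R$, whence $\Delta\ge\delta-2\mu$. Thus $\mathcal F\gtrsim1+\delta$. By (3.28), $1+\delta\lesssim\|\nu\|_1^2\le B^{7/4}\|\nu\|_1^{1/4}$. ∎

## Appendix A. Proofs of some technical results

### A.1. Proof of Lemma 3.1

**Expansion of the density.** For $\zeta=k^2\in\Gamma$, set $t=|\lambda-\zeta|$. Then $|k|\simeq1$ and $\operatorname{Im}k\gtrsim t$. Let $m_\pm(x,\zeta)=\pm\psi_\pm'/\psi_\pm$, where $\psi_\pm$ is the solution that is square integrable at $\pm\infty$. These are Herglotz functions, and $G=-1/(m_++m_-)$.

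The functions $r_\pm=(ik-m_\pm)/(ik+m_\pm)$ are uniformly bounded. Indeed, $\operatorname{Re}(ik+m_\pm)\le-1$ on the first side of $\Gamma$, and $\operatorname{Im}(ik+m_\pm)\gtrsim1$ on the other two. We have
$$G=\frac i{2k}\frac{(1+r_+)(1+r_-)}{1-r_+r_-},\qquad \partial_xG=\frac{r_+-r_-}{1-r_+r_-},\qquad \pm r_\pm'=-2ikr_\pm-\frac{V(1+r_\pm)^2}{2ik}.$$

Integrate the last equation from $+\infty$ for $r_+$, and from $x/2$ for $r_-$. For $y\ge x/2$, this gives
$$|r_+(y)|\lesssim V^*/t,\qquad|r_-(y)|\lesssim e^{-ct(y-x/2)}+V^*/t,$$
where $V^*=V^*(x)$. Let $t_0=C_1(V^*+1/x)$, with $C_1$ so large that $|r_\pm(x)|\le\frac12$ for $t\ge t_0$. We may assume $t_0\le1$, since otherwise the bound $|G|+|\partial_xG|\lesssim1/t$ suffices. Inserting these estimates once more in the integral equations, we find for $t\ge t_0$
$$G=\frac i{2k}+\frac1{4\zeta}\int_{x/2}^\infty e^{2ik|x-y|}V(y)\,dy+O\big(e^{-ctx}+(V^*/t)^2\big). \tag{A.1}$$

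For $t<t_0$, we use that every Herglotz function satisfies $|h(\lambda+it)|\le(t_0/t)|h(\lambda+it_0)|$. Apply this to $G$ and to $h=m_+m_-/(m_++m_-)$. Since $\zeta G+h=ik(1+r_+r_-)/(1-r_+r_-)$, we obtain $|G|+|\partial_xG|\lesssim t_0/t$.

The part $t<t_0$ of $\Gamma$ thus contributes $O(t_0^2)$ to (3.1), and so do the explicit terms of (A.1). The error in (A.1) contributes $O(x^{-2}+V^{*2}|\log V^*|)$. This proves (3.2), with
$$\chi_\lambda(x)=-\frac1{16\pi^2}\operatorname{Im}\int_\Gamma\frac{\lambda-\zeta}\zeta\,e^{2ik|x|}\,d\zeta=O(\langle x\rangle^{-2}).$$

**The primitive.** Let $g=(4\pi^2)^{-1}\operatorname{Im}\int_\Gamma(\lambda-\zeta)(G-\frac i{2k})\frac{d\zeta}{4\zeta}$. The same integral equations give
$$|g|+|g'|\lesssim x^{-2}+V^{*2}+\int_{x/2}^\infty\langle x-y\rangle^{-2}|V(y)|\,dy,$$
so $g,g'\in X$. Integrating the equation $\mathcal L_\zeta G=0$ from $x$ to $\infty$ yields
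$$4\zeta\Big(G-\frac i{2k}\Big)=-G''+2VG-2\int_x^\infty VG'.$$
After integration over $\Gamma$, this becomes
$$\rho_\lambda[V]-\rho_{\rm TF}(\lambda)+\rho_{\rm TF}'(\lambda)V=-g''+2Vg-2\int_x^\infty Vg'.$$
The last two terms are $O(x^{-3})$. So (3.3) holds with $Q=V'-g'+O(x^{-2})$. The bound on $S$ follows from (3.2).

**The operator $D$.** The Fourier transform of $\chi_\lambda$ is the Lindhard function
$$\int\chi_\lambda(x)e^{-iqx}dx=\frac1{8\pi^2q}\int_0^\lambda\log\Big|\frac{q+2\sqrt E}{q-2\sqrt E}\Big|\,dE>0,$$
with value $\rho_{\rm TF}'(\lambda)$ at $q=0$. The symbol of $D$ is therefore $(1+q^2)(1+\hat u)$, where $u=O(\langle z\rangle^{-2})$ and $1+\hat u>0$.

By Wiener's lemma, $(1+\hat u)^{-1}=1+\hat v$ with $v\in L^1$. We have
$$\hat v''=-(1+\hat v)^2\hat u''+2(1+\hat v)^3(\hat u')^2.$$
Since $z^2u\in L^\infty$ and $zu\in L^2$, it follows that $z^2v\in L^\infty$. Finally, convolution with $\langle z\rangle^{-2}$ is bounded on $X_b$ for $1\le b\le3/2$, as one sees by splitting the function at $|z|=L/2$. ∎

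### A.2. Proof of Lemma 3.2

Write $\rho=\rho^\delta[V]$. Since $\rho\ge0$, we have $V''\le C$, and hence $V'^2\le2C(V-\inf V)$.

If $\inf V<-\delta/2$, the infimum is attained at some point $z_1$. On $I=[z_1-1,z_1+1]$, both $V-\inf V$ and $V'$ are then bounded, so $\int_I\rho\le C$. Let $\phi$ be a normalized smooth function supported in $I$. Jensen's inequality gives
$$\int_I\rho\ge\langle\phi,F_{\mu_R}(H)\phi\rangle\ge F_{\mu_R}(\inf V+C).$$
Hence $\inf V\ge-C(1+\delta)$.

Suppose now that $A=\max V=V(z_2)\ge K(1+\delta)$, with $K$ large. Then $|V'|\lesssim A^{1/2}$, so $V-\mu_L\ge A/2$ for $|z-z_2|\le cA^{1/2}$. On this interval,
$$\rho''\ge2(V-\mu_L)\rho\ge A\rho,\qquad\rho\lesssim A^2G(z,-2A)\lesssim A^{3/2}.$$
By the maximum principle, $\rho\le\rho_0/4$ on its middle half. There $V''\ge\rho_0/2+\nu$, so that
$$V(z_2+s)\ge A+\rho_0s^2/4-B|s|.$$
For large $K$ this contradicts the maximality of $A$. ∎

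### A.3. Proof of Lemma 3.3

For $|k|\ge\omega/4$ we have $|k|x\ge1/(4\omega)$. The function $e^{-ikx}f_E$ solves the Volterra equation with kernel $(e^{2ik(y-x)}-1)W(y)/(2ik)$. Since $\int_x^\infty y^{1/2}|W|\lesssim x^{-1/2}$, iteration gives
$$|\ell|\lesssim(|k|x)^{-1},\qquad|\ell(x,k)-\ell(x,k')|\lesssim(|k-k'|/|k|)^{1/2}(|k|x)^{-1/2}.$$
It also gives the Hölder continuity of $f_E'/f_E$ in this range.

For $|k|\le\omega$, we solve the Riccati equation for $v=f_E'/f_E-ik$ in the form
$$v(x)=P(x)+\int_x^\infty e^{2ik(y-x)}\big(2ikP-u+v^2\big)\,dy.$$
By (H), the terms not containing $v$ are $O(\omega/x)$. For small $\omega$, the contraction principle gives a solution with $|v|\lesssim\omega/x$. Subtracting the equations for $k$ and $k'$ gives
$$|v(x,k)-v(x,k')|\lesssim\omega|k-k'|^{1/2}x^{-1/2}.$$

The differential equation $v'+2ikv+v^2=W$ shows that $\ell=-\int_x^\infty v$ converges, with $|\ell|\lesssim\omega/(|k|x)$. Together with $|v|\lesssim\omega/x$, this proves (3.4). For every $L>0$ we also obtain
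$$|\ell(x,k)-\ell(x,k')|\lesssim\omega\big[(|k-k'|L)^{1/2}+(|k|L)^{-1}\big].$$
Optimizing in $L$ gives (3.5).

Finally, let $\zeta=i\kappa^2$. By (3.4),
$$\operatorname{Im}m_+(x,\zeta)=\kappa^2|f_\zeta(x)|^{-2}\int_x^\infty|f_\zeta|^2\ge c_x\kappa^{1+2\alpha}.$$
Since $N_x([-\kappa^2,\kappa^2])\le2\kappa^2\operatorname{Im}G\le2\kappa^2/\operatorname{Im}m_+$, (3.6) follows. ∎

### A.4. Proof of Lemma 3.4

**Kernel bounds.** Let $k=\sqrt E$. A superscript $0$ refers to $W=0$, so that $s^0=\sin(k(y-x))/k$. If $kx\ge1$, Gronwall's lemma gives
$$k|s-s^0|+|\partial_ys-\partial_ys^0|\lesssim(kx)^{-1}.$$
If $kx<1$, we use $s=f_E(x)f_E(y)\int_x^yf_E^{-2}$ and the bound $|v(y)|\le\alpha/y$ up to $y=1/k$, and Gronwall's lemma beyond. In both cases,
$$|s|\lesssim\min(y,k^{-1})(y/x)^\alpha,\qquad|\partial_ys|\lesssim(y/x)^\alpha.$$

An integration by parts gives
$$R_EQ'=4\int_x^\infty\big[(\partial_ys)^2+(W-E)s^2\big]Q\,dy.$$
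Assertion (1) follows, the limit $E\downarrow0$ existing by dominated convergence. For $1\le b\le3/2$, the same bounds yield
$$|(R_E-R_E^0)g(x)|\lesssim\frac{x^{1/2-b}\|g\|_{X_b}}{k(1+kx)},\qquad|(R_E-R_E^0)Q'(x)|\lesssim\frac{\|Q\|_X}{kx^2}. \tag{A.2}$$

**Operator bounds.** The value $\mathbf C^0_\tau g(x)$ depends only on the restriction of $g$ to $(x,\infty)$. For $\operatorname{Im}q>0$, $\mathbf C_\tau^0$ multiplies $e^{iqx}$ by $C_\tau(q^2/4)$. Plancherel's theorem therefore gives
$$\|\mathbf C_\tau^0g\|_{L^2(L,\infty)}\le\sup|C_\tau|\;\|g\|_{L^2(L,\infty)}.$$
The same argument applies to $\mathbf C^0_\tau\partial$, whose symbol is $iqC_\tau(q^2/4)$. With (A.2), this proves (2).

**The product rule.** Under the assumptions of (3), splitting the frequencies at $|q|=1/L$ gives
$$\|\mathbf C^0_{\tau_j}g\|_{L^2(L,\infty)}\lesssim L^{2\alpha}\|g\|_{L^2(L,\infty)}+L^{2\alpha-1/2}\|g\|_{L^1(L,\infty)}.$$
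With (A.2), this shows that $\mathbf C_{\tau_j}$ is bounded from $X_b$ to $X_{b-2\alpha}$ for $1\le b\le3/2$. By truncation, it is enough to prove the identity for functions supported in a bounded interval.

On such functions, $R_E$ is a Volterra operator defined for every $E\in\mathbb C$. Its characterization by $\mathcal L_E$ gives $R_E=R_0(1-ER_0)^{-1}$. Hence
$$\mathbf C_\tau=-\sum_{l\ge0}\Big(\int E^l\tau\Big)R_0^{\,l+1},\qquad C_\tau(\zeta)=-\sum_{l\ge0}\Big(\int E^l\tau\Big)\zeta^{-l-1}\quad(|\zeta|>2\mu).$$
Substituting the quasi-nilpotent operator $R_0$ for $1/\zeta$ preserves products. This proves (3). ∎
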